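\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\|#1\|}

\begin{document}

\title[Extreme amenability by averaging]{Extreme amenability for the Gurarij space and the Poulsen simplex by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

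\begin{abstract}
We give a short proof of the theorem of Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo that the linear isometry group of the real or complex Gurarij space is extremely amenable. No Ramsey theorem is used: the ingredients are a linear cut-off on a ball of a Cayley graph and Chebyshev's inequality. The same argument covers the pointwise stabilizers of closed faces of the Poulsen simplex and of closed bifaces of the Lusky simplex, and so identifies the universal minimal flow of the automorphism group of the Poulsen simplex. It also gives the approximate Ramsey property of finite-dimensional Banach spaces with a singly exponential bound on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} of a topological group $G$ is a continuous action of $G$ on a nonempty compact Hausdorff space. Among the flows all of whose orbits are dense there is one, unique up to isomorphism, that maps continuously and equivariantly into every flow. It is called the \emph{universal minimal flow} of $G$. It is a point exactly when every flow has a fixed point, and then $G$ is said to be \emph{extremely amenable}.

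Gromov and Milman \cite{GM} derived extreme amenability of the unitary group from concentration of measure, and Pestov \cite{Pe02} did the same for the isometry group of the Urysohn space. Kechris, Pestov and Todorcevic \cite{KPT} showed that, for automorphism groups of countable ultrahomogeneous structures, extreme amenability amounts to a Ramsey property. Melleray and Tsankov \cite{MT} carried this correspondence over to metric structures. They also turned Pestov's method into a general criterion, and proposed the Gurarij space $\GG$ as a candidate for it. What they lacked was a way to extend partial isometries of a finite-dimensional normed space, approximately, to isometries of a larger finite-dimensional space.

Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM} proved that the linear isometry group $\Iso(\GG)$ is extremely amenable by a different route. They encode quotient maps $\ell_1^n\to\ell_1^d$ by rigid surjections and apply the Dual Ramsey Theorem of Graham and Rothschild \cite{GR}. This gives the approximate Ramsey property of the spaces $\ell_\infty^n$, which is transferred to $\GG$ by stable amalgamation. In the same way they treat stabilizers of faces of the Poulsen simplex $\PP$ and of bifaces of the Lusky simplex $\LL$, and they deduce that $\PP$ is the universal minimal flow of $\Aut(\PP)$. Concentration has been used for the spaces $\ell_p^n$ with $p<\infty$ \cite{FLMT}, but the proofs for $\GG$ that we know of, including the noncommutative version \cite{BLLM2}, all depend on the Dual Ramsey Theorem.

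In this paper we prove the extreme amenability of $\Iso(\GG)$ (Theorem \ref{thm:main}) directly from the universality and homogeneity that characterize $\GG$. Nothing else is quoted, and there is no discretization and no reduction to the spaces $\ell_\infty^n$. Given a finite set $F$ of isometries, we multiply each word $w$ in $F$ of length $|w|\le m$ by the scalar $1-|w|/m$. The result is a finite family of contractions that contains the identity and that every element of $F$ permutes, up to an error $O(1/m)$ in operator norm. Averaging $n$ independently shuffled copies of this family gives a random isometric embedding whose distribution is almost $F$-invariant. A Lipschitz function of this embedding has variance $O(1/n)$, and the theorem follows. The same construction gives the results of \cite{BLLM} on stabilizers and on $\Aut(\PP)$ (Theorems \ref{thm:stab} and \ref{thm:umf}). It also gives the stable approximate Ramsey property, with a singly exponential bound in place of a Graham--Rothschild number (Theorem \ref{thm:arp}).

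The use of concentration on a high power of a finite group is taken from Pestov \cite{Pe02,Pe06} and from Melleray and Tsankov \cite[Section 4]{MT}, whose argument is the closest to ours; we use convex combinations where they use $\ell_1$-sums. Our contribution is the construction that makes this method applicable, Lemma \ref{lem:cutoff}. Its two ingredients are familiar from other settings. The cut-off is the usual almost invariant vector in $c_0$ of a finitely generated group, twisted by a representation as in Fell's absorption principle. Completing partial translations of a ball to permutations is the classical way to see that free groups are residually finite.

Subsections \ref{sub:col}--\ref{sub:proof} contain the whole proof of the main theorem. Subsection \ref{sub:arp} gives the quantitative Ramsey statement. Section \ref{sec:simplices} deals with stabilizers and with the universal minimal flow of $\Aut(\PP)$.

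\section{The Gurarij space and finite-dimensional Banach spaces}

In this section the scalars are real or complex, and all embeddings and isometries are linear. A \emph{contraction} is an operator of norm at most $1$. We write $\mathcal L(X,E)$ for the space of bounded operators from $X$ to $E$ with the operator norm, $\nrm{T}_X$ for the norm of the restriction $T|_X$, and $\ell_\infty^N(E)$ for $E^N$ with the maximum norm. The group $\Iso(E)$ of surjective isometries of $E$ carries the strong operator topology. Thus the sets $\{u:\nrm{u-1}_X<\delta\}$, with $X\subseteq E$ finite-dimensional and $\delta>0$, form a neighborhood basis at the identity $1$.

The \emph{Gurarij space} $\GG$ \cite{Gu,Lus} is the unique separable Banach space with the following two properties; see \cite{KS}, \cite[Theorem 3.3]{BY} and, for complex scalars, \cite[\S6.2]{Lup}.
\begin{itemize}
\item[(U)] Every finite-dimensional Banach space embeds isometrically into $\GG$.
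\item[(H)] If $Y\subseteq\GG$ is finite-dimensional, $\phi:Y\to\GG$ is an isometric embedding and $\eps>0$, then $\nrm{h-\phi}_Y\le\eps$ for some $h\in\Iso(\GG)$.
\end{itemize}

\begin{theorem}[Barto\v{s}ov\'a--Lopez-Abad--Lupini--Mbombo]\label{thm:main}
The group $\Iso(\GG)$ is extremely amenable.
\end{theorem}

\subsection{Colorings and fixed points}\label{sub:col}

A \emph{coloring} of a metric space is a real-valued $1$-Lipschitz function $c$ on it. Its \emph{oscillation} on a subset $A$ is $\sup_{a,b\in A}|c(a)-c(b)|$. We call a subset $F$ of a group \emph{symmetric} if $1\in F=F^{-1}$. The next lemma is a form of a standard criterion \cite[Theorem 2.1.11]{Pe06}, and we include its proof.

\begin{lemma}\label{lem:criterion}
Let $E$ be a Banach space and $G$ a subgroup of $\Iso(E)$. Suppose that for every finite-dimensional $X\subseteq E$, finite symmetric $F\subseteq G$, colorings $c_1,\dots,c_k$ of $\mathcal L(X,E)$ and $\eps>0$, there is $h\in G$ such that each $c_l$ has oscillation at most $\eps$ on $\{hg|_X:g\in F\}$. Then $G$ is extremely amenable.
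\end{lemma}

\begin{proof}
Let $K$ be a flow of $G$. Fix continuous functions $f_1,\dots,f_k:K\to[0,1]$, a finite symmetric $F\subseteq G$ and $\eps>0$. By compactness it is enough to find $\xi\in K$ with $|f_l(g^{-1}\xi)-f_l(\xi)|\le2\eps$ for all $l$ and all $g\in F$.

Choose a finite-dimensional $X$ and $\delta>0$ such that $\nrm{u-1}_X<\delta$ implies $|f_l(u\zeta)-f_l(\zeta)|\le\eps$ for all $l$ and all $\zeta\in K$. Fix $\omega\in K$ and define colorings of $\mathcal L(X,E)$ by
\[
c_l(T)=\inf_{u\in G}\bigl(\delta f_l(u^{-1}\omega)+\nrm{T-u}_X\bigr).
\]
For every $h\in G$ we have
\[
f_l(h^{-1}\omega)-\eps\le\delta^{-1}c_l(h|_X)\le f_l(h^{-1}\omega).
\]
For the upper bound take $u=h$. For the lower bound, a term with $\nrm{h-u}_X\ge\delta$ is at least $\delta$, and for the other terms $\nrm{u^{-1}h-1}_X<\delta$ gives $f_l(u^{-1}\omega)\ge f_l(h^{-1}\omega)-\eps$. Now let $h$ be given by the hypothesis with $\delta\eps$ in place of $\eps$. Applying the displayed inequalities to $h$ and to $hg$ shows that $\xi=h^{-1}\omega$ is as required.
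\end{proof}

\subsection{Almost invariant families of contractions}\label{sub:avg}

In this subsection $E$ is any Banach space, $G$ is a subgroup of $\Iso(E)$, and $F\subseteq G$ is finite and symmetric. We also fix a contraction $Q:E\to E$ such that $Qg=Q$ for all $g\in G$. For Theorem \ref{thm:main} one takes $Q=0$; another choice is needed only for the Poulsen simplex.

Let $m\ge1$ and let $W=F^m\subseteq G$ be the set of products of $m$ elements of $F$. For $w\in W$ let $|w|$ be the least $r\ge0$ with $w\in F^r$, where $F^0=\{1\}$, and put
\[
T_w=\Bigl(1-\frac{|w|}{m}\Bigr)w+\frac{|w|}{m}\,Q .
\]
Each $T_w$ is a contraction, and $T_1$ is the identity.

\begin{lemma}\label{lem:cutoff}
For every $g\in F$ there is a permutation $\pi_g$ of $W$ such that $\nrm{T_wg-T_{\pi_g(w)}}\le2/m$ for all $w\in W$.
\end{lemma}

\begin{proof}
The map $w\mapsto wg$ is a bijection from $W\cap Wg^{-1}$ onto $W\cap Wg$. Let $\pi_g$ be any permutation of the finite set $W$ that extends it. If $wg\in W$, then $|w|$ and $|wg|$ differ by at most $1$, and
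\[
T_wg-T_{\pi_g(w)}=\frac{|wg|-|w|}{m}\,(wg-Q).
\]
If $wg\notin W$, then also $\pi_g(w)g^{-1}\notin W$. So $w$ and $\pi_g(w)$ both have length $m$, and $T_wg=Q=T_{\pi_g(w)}$.
\end{proof}

For a set $\cJ$ of operators defined on $E$, we give $\cJ F=\{Jg:J\in\cJ,\ g\in F\}$ the operator norm metric.

\begin{proposition}\label{prop:key}
For all $k\ge1$ and $\eps>0$ there are $N\ge1$ and a finite set $\cJ$ of isometric embeddings $E\to\ell_\infty^N(E)$ such that:
\begin{enumerate}
\item the coordinates of each $J\in\cJ$ lie in the convex hull of $G\cup\{Q\}$, and one of them is the identity;
\item for any colorings $c_1,\dots,c_k$ of $\cJ F$ there is $J\in\cJ$ such that each $c_l$ has oscillation at most $\eps$ on $\{Jg:g\in F\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $m\ge6/\eps$ and $n>4m^2k|F|$. Let $W$, $T_w$ and $\pi_g$ be as above, and let $N=|W|^n$. For an $n$-tuple $\sigma=(\sigma_1,\dots,\sigma_n)\in\Sym(W)^n$ of permutations of $W$, define $J_\sigma:E\to\ell_\infty^N(E)$ by
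\[
J_\sigma x=\Bigl(\frac1n\sum_{i=1}^nT_{\sigma_i(w_i)}x\Bigr)_{w_1,\dots,w_n\in W}.
\]
Let $\cJ$ be the set of these maps. All coordinates of $J_\sigma$ are contractions, and the one with $w_i=\sigma_i^{-1}(1)$ for every $i$ is the identity. So $J_\sigma$ is isometric and (1) holds. Writing $\pi_g\sigma=(\pi_g\circ\sigma_i)_{i\le n}$, Lemma \ref{lem:cutoff} gives
\begin{equation}\label{eq:inv}
\nrm{J_\sigma g-J_{\pi_g\sigma}}\le2/m\qquad(g\in F).
\end{equation}

Now let $\sigma_1,\dots,\sigma_n$ be independent and uniformly distributed, and let $\mu_l$ be the mean of $c_l(J_\sigma)$. Changing a single $\sigma_i$ changes $J_\sigma$, and hence $c_l(J_\sigma)$, by at most $2/n$. By independence, the martingale $M_i=\mathbf E[c_l(J_\sigma)\mid\sigma_1,\dots,\sigma_i]$, $0\le i\le n$, has increments bounded by $2/n$. These increments are orthogonal, so $c_l(J_\sigma)$ has variance at most $4/n$. Since $\pi_g\sigma$ has the same distribution as $\sigma$, Chebyshev's inequality gives
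\begin{equation}\label{eq:cheb}
\Pr\bigl(|c_l(J_{\pi_g\sigma})-\mu_l|>1/m\bigr)\le\frac{4m^2}{n}<\frac1{k|F|}\qquad(l\le k,\ g\in F).
\end{equation}
Some $\sigma$ therefore avoids all these $k|F|$ events. For this $\sigma$, \eqref{eq:inv} gives $|c_l(J_\sigma g)-\mu_l|\le3/m\le\eps/2$ for all $l\le k$ and $g\in F$.
\end{proof}

\subsection{Extreme amenability of the isometry group}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E=\GG$, $G=\Iso(\GG)$ and $Q=0$. Fix $X$, $F$, $c_1,\dots,c_k$ and $\eps$ as in Lemma \ref{lem:criterion}, and take $\cJ$ from Proposition \ref{prop:key}. The spaces
\[
Y=\sum_{g\in F}gX\qquad\text{and}\qquad Z=\sum_{J\in\cJ}JY
\]
are finite-dimensional, so (U) gives an isometric embedding $j:Z\to\GG$. The maps $T\mapsto c_l(jT|_X)$ are colorings of $\cJ F$. Hence there is $J\in\cJ$ such that each $c_l$ has oscillation at most $\eps$ on $\{jJg|_X:g\in F\}$. By (H) there is $h\in G$ with $\nrm{h-jJ}_Y\le\eps$. Then each $c_l$ has oscillation at most $3\eps$ on $\{hg|_X:g\in F\}$. As $\eps$ was arbitrary, Lemma \ref{lem:criterion} applies.
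\end{proof}

\begin{remark}
To see the connection with \cite{MT}, keep $X$ and $Y$ as above and let $V=\sum_{w\in W}wY$. The map $Iy=(T_wy)_{w\in W}$ embeds $Y$ isometrically into the finite-dimensional space $\ell_\infty^{|W|}(V)$. Lemma \ref{lem:cutoff} says that $\nrm{Ig-S_gI}_X\le2/m$, where $S_g$ is a permutation of the coordinates. This is an approximate extension of partial isometries, of the kind sought in \cite[Section 4]{MT}. For obstructions to exact extension among polyhedral spaces see \cite{KM}.
\end{remark}

\subsection{The approximate Ramsey property with explicit bounds}\label{sub:arp}

For $\delta\ge0$ let $\Emb_\delta(X,Y)$ be the set of contractions $\phi:X\to Y$ with $\nrm{\phi x}\ge\nrm x/(1+\delta)$ for all $x$, and let $\Emb(X,Y)=\Emb_0(X,Y)$. Apart from the bound, the next theorem is the stable approximate Ramsey property proved in \cite{BLLM}, both for all finite-dimensional spaces and for the spaces $\ell_\infty^n$.

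\begin{theorem}\label{thm:arp}
Let $X,Y$ be Banach spaces of finite dimensions $a,b\ge1$, and let $\delta\ge0$ and $0<\eps\le1$. There is a Banach space $Z$ with
\[
\dim Z\le\exp\bigl(Ca^2b^2\eps^{-3}\log^2(2/\eps)\bigr),
\]
where $C$ is an absolute constant, such that every coloring of $\Emb_\delta(X,Z)$ has oscillation at most $\delta+\eps$ on $\gamma\circ\Emb_\delta(X,Y)$ for some $\gamma\in\Emb(Y,Z)$. If $Y=\ell_\infty^b$, then $Z$ can be taken of the form $\ell_\infty^r$.
\end{theorem}

\begin{proof}
We may assume that $Y\subseteq\GG$ and $\Emb_\delta(X,Y)\ne\emptyset$. Put $\eta=\eps/4$. By comparing volumes, $\Emb_\delta(X,Y)$ has an $\eta$-dense subset $D$ with $|D|\le(3/\eta)^{2ab}$.

For all $\phi,\psi\in D$ there is $g\in\Iso(\GG)$ with $\nrm{g\phi-\psi}\le\delta+\eta$. This follows by the usual amalgamation (compare \cite[Lemma 2.1]{KS}). Indeed, since $\nrm{\phi x}$ and $\nrm{\psi x}$ differ by at most $\delta\nrm x$, the seminorm
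\[
\nrm{(y,y')}=\inf_{x\in X}\bigl(\nrm{y-\phi x}+\nrm{y'+\psi x}+\delta\nrm x\bigr)
\]
on $Y\oplus Y$ agrees with the given norm on both summands. Dividing by its kernel and using (U), we get $i_1,i_2\in\Emb(Y,\GG)$ with $\nrm{i_1\phi-i_2\psi}\le\delta$. By (H) they are approximated on $Y$ within $\eta/2$ by some $g_1,g_2\in\Iso(\GG)$, and we take $g=g_2^{-1}g_1$.

Let $F$ be a symmetric set containing such a $g$ for every pair, with $|F|\le2|D|^2+1$. Take $W$, $N$ and $\cJ$ from the proof of Proposition \ref{prop:key}, with $Q=0$, $k=|D|$ and $\eta$ in place of $\eps$. Every $J\in\cJ$ maps $Y$ into $Z=\ell_\infty^N(\sum_{w\in W}wY)$. Extend a given coloring $c$ of $\Emb_\delta(X,Z)$ to $\mathcal L(X,\ell_\infty^N(\GG))$ by the formula $T\mapsto\inf_U(c(U)+\nrm{T-U})$. Let $J$ be given by Proposition \ref{prop:key} for the colorings $T\mapsto c(T\phi)$, $\phi\in D$. For $\phi,\psi\in D$ and the corresponding $g\in F$,
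\[
|c(J\phi)-c(J\psi)|\le|c(J\phi)-c(Jg\phi)|+\nrm{g\phi-\psi}\le\delta+2\eta .
\]
As $D$ is $\eta$-dense, $\gamma=J|_Y$ is as required.

If $Y=\ell_\infty^b$, the Hahn--Banach theorem gives a contractive projection of $\GG$ onto $Y$. Applying it in each coordinate gives a contraction $\Pi:\ell_\infty^N(\GG)\to\ell_\infty^N(Y)=\ell_\infty^{Nb}$. We take $Z=\ell_\infty^{Nb}$, use the colorings $T\mapsto c(\Pi T\phi)$, and put $\gamma=\Pi J|_Y$. This map is isometric because one of its coordinates is the identity of $Y$, and the estimate above is unchanged.

In both cases $\dim Z\le b|F|^{m(n+1)}$, with $m=\lceil6/\eta\rceil$. To reduce $n$ we use Azuma's inequality \cite{Az}: a martingale with increments bounded by $d$ satisfies $\Pr(|M_n-M_0|>t)\le2\exp(-t^2/(2nd^2))$. It bounds the probability in \eqref{eq:cheb} by $2\exp(-n/(8m^2))$, so any $n>8m^2\log(2k|F|)$ will do. Since $\log(2k|F|)=O(ab\log(2/\eps))$, the stated bound follows.
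\end{proof}

\section{The Poulsen and Lusky simplices}\label{sec:simplices}

We now apply Proposition \ref{prop:key} to groups that fix a face or a biface. In this section the scalars are real.

\subsection{Faces, bifaces and function systems}

A \emph{function system} is a closed subspace of some $C(K)$, with $K$ compact Hausdorff, that contains the constant function $\mathbf 1$. A linear map between function systems is \emph{unital} if it preserves $\mathbf 1$. The \emph{Poulsen simplex} $\PP$ is characterized among nontrivial metrizable Choquet simplices by the density of its extreme points \cite{LOS}. Let $A(\PP)$ be the function system of continuous affine functions on $\PP$. We identify $\PP$ with the set of unital contractive functionals on $A(\PP)$ in the weak$^*$ topology. The group $\Aut(\PP)$ of affine homeomorphisms is then the group of unital elements of $\Iso(A(\PP))$, acting by $g\cdot q=qg^{-1}$.

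The \emph{Lusky simplex} $\LL$ is the unit ball of $\GG^*$ in the weak$^*$ topology. Its group $\Aut(\LL)$ of odd affine homeomorphisms is identified with $\Iso(\GG)$ in the same way. A \emph{biface} of $\LL$ is the absolutely convex hull of a face.

We consider two cases together:
\begin{itemize}
\item[(a)] $E=\GG$, $S$ is a closed proper biface of $\LL$, and $R$ is the space of odd continuous affine functions on $S$;
\item[(b)] $E=A(\PP)$, $S$ is a nonempty closed proper face of $\PP$, and $R$ is the function system of continuous affine functions on $S$.
\end{itemize}
Let $s:E\to R$ be the restriction map. The pointwise stabilizer $G_S$ of $S$ consists of those $g$ in $\Aut(\LL)$, respectively $\Aut(\PP)$, with $sg=s$.

Lupini \cite[Section 5, \S6.1 and \S6.3]{Lup} showed that $(E,s)$ is the Fra\"iss\'e limit of the finite-dimensional spaces, respectively function systems, equipped with a contraction into $R$. This description is also the starting point in \cite{BLLM}. We use it in the following form. In case (b), all spaces are understood to be function systems and all maps, including inclusions, to be unital.
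\begin{itemize}
\item[(U$_s$)] If $Z$ is finite-dimensional and $t:Z\to R$ is a contraction, then there is an isometric embedding $j:Z\to E$ with $sj=t$.
\item[(H$_s$)] If $Y\subseteq E$ is finite-dimensional, $\phi:Y\to E$ is an isometric embedding with $s\phi=s|_Y$, and $\eps>0$, then $\nrm{h-\phi}_Y\le\eps$ for some $h\in G_S$.
\end{itemize}

\subsection{Extreme amenability of pointwise stabilizers}

\begin{theorem}[\cite{BLLM}]\label{thm:stab}
In cases \textup{(a)} and \textup{(b)} the group $G_S$ is extremely amenable.
\end{theorem}

\begin{proof}
In case (a) let $Q=0$. In case (b) choose $p\in S$ and let $Qx=p(x)\mathbf 1$. In both cases $Qg=Q$ for $g\in G_S$. Fix $X$, $F\subseteq G_S$, $c_1,\dots,c_k$ and $\eps$ as in Lemma \ref{lem:criterion}, and take $\cJ$ from Proposition \ref{prop:key}. For $T\in\cJ F$ define the isometric embedding
\[
\widehat T:E\to\ell_\infty^N(E)\oplus_\infty R,\qquad\widehat Tx=(Tx,sx).
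\]
The map $T\mapsto\widehat T$ preserves distances, and $\widehat{Jg}=\widehat Jg$ because $sg=s$. In case (b) the target is a function system, and $\widehat T$ is unital by Proposition \ref{prop:key}(1).

Let $Y$ be the span of $\bigcup_{g\in F}gX$, together with $\mathbf 1$ in case (b). Let $Z=\sum_{J\in\cJ}\widehat JY$, and let $t:Z\to R$ be the last coordinate. Take $j:Z\to E$ from (U$_s$), and let $J\in\cJ$ be given by Proposition \ref{prop:key}(2) for the colorings $T\mapsto c_l(j\widehat T|_X)$. Since $sj\widehat J=t\widehat J=s$ on $Y$, (H$_s$) gives $h\in G_S$ with $\nrm{h-j\widehat J}_Y\le\eps$. Each $c_l$ has oscillation at most $3\eps$ on $\{hg|_X:g\in F\}$, and Lemma \ref{lem:criterion} applies.
\end{proof}

The proof of case (a) does not depend on the scalars. It applies equally to closed proper circled faces of the dual ball of the complex Gurarij space, for which (U$_s$) and (H$_s$) are provided by \cite[Section 5 and \S6.2]{Lup}.

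\subsection{The universal minimal flow of \texorpdfstring{$\Aut(\PP)$}{Aut(P)}}

As in \cite{BLLM}, the last result follows from the case of a one-point face, together with Glasner's theorem \cite{Gl} that every orbit of $\Aut(\PP)$ in $\PP$ is dense. We write out the deduction.

\begin{theorem}[\cite{BLLM}]\label{thm:umf}
The action of $\Aut(\PP)$ on $\PP$ is its universal minimal flow.
\end{theorem}

\begin{proof}
By Glasner's theorem it suffices to map $\PP$ continuously and equivariantly into an arbitrary flow $K$. Let $p$ be an extreme point of $\PP$ and $S=\{p\}$, so that $R=\R$ and $s=p$. By Theorem \ref{thm:stab}, $G_S$ fixes a point $\omega\in K$. We claim that
\[
\theta(pg)=g^{-1}\omega\qquad(g\in\Aut(\PP))
\]
is a well-defined uniformly continuous map on the orbit of $p$. It is then equivariant, and it extends to $\PP$ because the orbit is dense.

Let $\mathcal U$ be an entourage of $K$. Choose a finite-dimensional $X\subseteq A(\PP)$ containing $\mathbf 1$, and $\delta>0$, such that $(v\zeta,\zeta)\in\mathcal U$ for all $\zeta\in K$ whenever $\nrm{v-1}_X<\delta$. Suppose that $g_1,g_2\in\Aut(\PP)$ satisfy $\nrm{pg_1-pg_2}_X<\delta$. By (U$_s$) there is a unital isometric embedding $j:X\oplus_\infty\R\to A(\PP)$ with $pj(x,\lambda)=\lambda$. For $i=1,2$, the map $g_ix\mapsto j(x,pg_ix)$ is a unital isometric embedding of $g_iX$ that preserves $p$. By (H$_s$) it can be approximated arbitrarily well by an element $u_i$ of $G_S$, so we can arrange that $\nrm{u_1g_1-u_2g_2}_X<\delta$. Then $v=(u_2g_2)^{-1}u_1g_1$ satisfies $\nrm{v-1}_X<\delta$ and $vg_1^{-1}\omega=g_2^{-1}\omega$. Hence $(g_2^{-1}\omega,g_1^{-1}\omega)\in\mathcal U$. Since $\mathcal U$ was arbitrary and $K$ is Hausdorff, the claim follows.
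\end{proof}

\end{document}
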